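\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{$\Box$\par\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\cal E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{On the order of finite quasigroups and loops approximating a unimodular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A locally compact group is known to be approximable by finite quasigroups
exactly when it is unimodular. We show that the order of the quasigroup can be
as small as volume allows, provided that conjugation distorts the neighborhood
of accuracy boundedly. For a Lie group of dimension $d$ and accuracy $\e$ the
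least order is comparable to $\e^{-d}$. For a compact group and an invariant
neighborhood $U$, every order permitted by volume and divisibility occurs with
accuracy $U^c$, where $c$ is an absolute constant. We also prove that every
unimodular group is approximable by finite loops with the inverse property.
\end{abstract}

\section{Introduction}

Glebsky, Gordon and Rubio \cite{GGR} proved that every unimodular locally
compact group is approximable by finite quasigroups, and even by finite loops.
The converse is proved in \cite{GG}. These papers give no bound on the order of
the quasigroup. Here we obtain a sharp bound, together with a stronger
algebraic structure.

Let $G$ be a locally compact group with Haar measure $\nu$, normalized by
$\nu(G)=1$ if $G$ is compact. A \emph{neighborhood} is always an open,
symmetric, relatively compact neighborhood of the unit $e$. Let $Q$ be a finite
quasigroup and $\alpha:Q\to G$ a map; we write $\bar x$ for $\alpha(x)$.
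Following \cite{GG}, we call this pair a \emph{$(C,V)$-approximation} if
$C\subseteq\alpha(Q)V$ and
\begin{equation}\label{hom}
\bar z\in\bar x\bar yV,\qquad\mbox{where } z=x\circ y,
\end{equation}
whenever $\bar x,\bar y,\bar x\bar y\in C$. The first condition forces
$|Q|\geq\nu(C)/\nu(V)$. The group is \emph{approximable} by a class of
quasigroups if, for every compact $C$ and every neighborhood $V$, the class
provides such a pair with $\alpha$ injective. The admissible maps $\alpha$ form
an open subset of $G^Q$, so injectivity comes for free if $G$ is not discrete.

An \emph{IP loop} (a loop with the inverse property) is a loop with an
involution $x\mapsto x'$ such that $x'\circ(x\circ y)=y=(y\circ x)\circ x'$.

\begin{Th}\label{main}
For every integer $\lambda\geq1$ there is $c=c(\lambda)$ with the following
property. Let $G$ be unimodular, $U$ a neighborhood, and $C\supseteq U^c$ a
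symmetric compact set such that
\begin{equation}\label{dist}
gUg^{-1}\subseteq U^\lambda\quad\mbox{for all } g\in C.
\end{equation}
Then $G$ has a $(C,U^c)$-approximation by an IP loop of order at most
$288\,\nu(CU^c)/\nu(U)$.
\end{Th}

The constant depends neither on the group nor on its dimension or growth.

\begin{Cor}\label{Lie}
Let $G$ be a unimodular Lie group of dimension $d\geq1$, let $B_\e$ be the open
$\e$-ball about $e$ in a left invariant Riemannian metric, and let $C$ be a
compact set with non-empty interior. As $\e\to0$, the least order of a
$(C,B_\e)$-approximation is comparable to $\e^{-d}$, both for quasigroups and
for IP loops.
\end{Cor}

For compact groups the order can be prescribed exactly.

\begin{Th}\label{compact}
There is an absolute constant $c$ with the following property. Let $G$ be a
compact group, $U$ a neighborhood invariant under conjugation, and $H$ the
subgroup generated by $U$.
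\begin{enumerate}
\item If $G$ has a $(G,U)$-approximation by a quasigroup of order $n$, then
$n\geq1/\nu(U)$ and $[G:H]$ divides $n$.
\item If $n\geq1/\nu(U)$ and $[G:H]$ divides $n$, then $G$ has a
$(G,U^c)$-approximation by a loop of order $n$.
\end{enumerate}
\end{Th}

The hypotheses on conjugates cannot be omitted from these theorems
(Remark~\ref{example}). Without (\ref{dist}), as for small neighborhoods in
$SL_2({\bf Q}_p)$, we claim no bound on the order, but the inverse property can
still be achieved.

\begin{Th}\label{IP}
A locally compact group is unimodular iff it is approximable by finite IP loops.
\end{Th}

For discrete groups Theorem \ref{IP} is due to Vodi\v cka and Zlato\v s
\cite{VZ}, who strengthened a result of Ziman \cite{Ziman}. The closest
quantitative construction we know is that of Gowers and Long \cite{GL}. On an
$\e$-net of $SO(3)$ they define a partial Latin square of accuracy $O(\e)$
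which fills a positive proportion of the table. Green \cite{Green} showed that
rounding to such a net is far from any group operation. Corollary \ref{Lie}
gives a complete Latin square at the same scale.

To state our main step we need two definitions. An approximation is
\emph{three-sided} if (\ref{hom}) also holds whenever
$\bar x,\bar z,\bar x^{-1}\bar z\in C$ and whenever
$\bar y,\bar z,\bar z\bar y^{-1}\in C$. A family $X$ of points $x$ with
positions $\bar x\in G$ is \emph{$U$-equidistributed with density $\rho$} if
there are Borel functions $\psi_x\geq0$, vanishing outside $\bar xU$, with
$\sum_x\psi_x=1$ and $\int\psi_x\,d\nu=1/\rho$.

\begin{Prop}\label{main_prop}
For every $\lambda$ there is $c=c(\lambda)$ with the following property. Let
$G$ be unimodular, let $C\supseteq U^c$ be a symmetric relatively compact set
satisfying (\ref{dist}), and let $X$ be $U$-equidistributed with density
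$\rho$. Then $G$ has a three-sided $(C,U^c)$-approximation by a quasigroup of
order at most $2\rho\,\nu(CU^c)$. If $C=G$, the quasigroup can be taken to be
$X$ itself, with the given positions.
\end{Prop}

As in \cite{GGR}, we form a fractional multiplication table by integration and
finish with a theorem of Hilton \cite{Hil}. The new difficulty is to make the
table integral without adding points. We overcome it by a rounding theorem for
edge colorings, which rests on the solution of the Kadison--Singer problem by
Marcus, Spielman and Srivastava \cite{MSS}. The use of their result to find
thin spanning trees is taken from Harvey and Olver \cite{HO}, and rounding one
binary digit at a time is a device from discrepancy theory \cite{LSV}.
Section 2 deduces Theorem \ref{compact} from Proposition \ref{main_prop}.
Sections 3 and 4 prove the proposition, and Section 5 deals with loops.

\section{Equidistributed families and compact groups}

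Let $G$ be unimodular and $H=\bigcup_rU^r$. Denote by $|g|$ the least $r\geq0$
with $g\in U^r$, with $|g|=\infty$ for $g\notin H$. Put $d(p,q)=|p^{-1}q|$ and
$v(r)=\nu(U^r)$. If $X$ is $U$-equidistributed with density $\rho$, then
integrating the functions $\psi_x$ gives $\rho v(1)\geq1$ and
\begin{equation}\label{count}
\rho v(r-1)\leq|\{x:\ d(\bar x,p)\leq r\}|\leq\rho v(r+1)
\qquad(p\in G,\ r\geq2).
\end{equation}
The next lemma takes the place of the equisize partitions of \cite{GGR}.

\begin{Lm}\label{family}
Let $\rho\geq1/\nu(U)$, and let $\rho\nu(H)$ be an integer if $H$ is compact.
Then there is a $U^7$-equidistributed family with density $\rho$.
\end{Lm}

\begin{proof}
We work in each left coset of $H$ separately. Take a maximal family of disjoint
sets $p_iU$ in the coset, and a Borel partition of the coset into sets $A_i$
with $p_iU\subseteq A_i\subseteq p_iU^2$. Join $i$ and $j$ if
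$d(p_i,p_j)\leq5$. This graph is connected and locally finite. Give $i$ the
mass $m_i=\rho\nu(A_i)\geq1$.

We can move mass along edges so that every vertex sends out at most $1$ and all
masses become integers. Indeed, in a finite rooted tree let each vertex,
starting from the leaves, send the fractional part of its current mass to its
parent. Only the root can remain non-integral. If the graph is finite, use a
spanning tree; the total mass $\rho\nu(H)$ is an integer. Otherwise exhaust the
graph by finite trees with roots tending to infinity and take a pointwise limit.

Moving mass $\mu$ from $i$ to $j$ corresponds to moving the function
$(\mu/m_i)\chi_{A_i}$ from $i$ to $j$. This turns $\{\chi_{A_i}\}$ into a
partition of unity $\{\phi_i\}$, where $\phi_i$ vanishes outside $p_iU^7$ and
$n_i=\rho\int\phi_i\,d\nu$ is an integer. Place $n_i$ points at $p_i$, each with
the function $\phi_i/n_i$.
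\end{proof}

\noindent{\bf Proof of Theorem \ref{compact}.}
In statement 1 the inequality is the volume bound. Moreover, $\alpha$ induces a
homomorphism of $Q$ onto $G/H$. Left multiplications map its fibers injectively
into one another, so the fibers have equal size.

For statement 2 apply Lemma \ref{family} with $\rho=n$, which gives exactly $n$
points. Proposition \ref{main_prop}, with $C=G$, $\lambda=1$ and the
neighborhood $U^7$, gives a quasigroup on them. Lemma \ref{loops} below turns
it into a loop of the same order. $\Box$

\medskip

Proposition \ref{main_prop} also describes which finite subsets of a compact
group can carry an approximation, because it has the following converse.

\begin{Prop}
Let $G$ be compact and $U$ invariant. The points of any $(G,U)$-approximation
by a quasigroup $Q$ form a $U^2$-equidistributed family.
\end{Prop}

\begin{proof}
Choose a Borel map $a:G\to Q$ with $g\in\alpha(a(g))U$. Let $\psi_y(p)$ be the
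proportion of those $x\in Q$ for which $a(p\bar x^{-1})\circ x=y$. Then
$\sum_y\psi_y=1$, and $\psi_y$ vanishes outside $\bar yU^2$ by (\ref{hom}). For
each $g$ the equation $a(g)\circ x=y$ has exactly one solution, so
$\int\psi_y\,d\nu=1/|Q|$.
\end{proof}

\begin{rem}\label{example}\rm
Let $G$ be the affine group of the field with $2^k$ elements, $A$ its group of
translations, and $U$ a subgroup of index $2$ in $A$. Then $U^c=U$ for all $c$.
Given a $(G,U)$-approximation by $Q$, let $\mu(g)=|\alpha^{-1}(g)|$. The rows
of $Q$ are permutations, so $\mu*\chi_U$ is invariant under left translation by
$\alpha(Q)$. It is therefore constant, since $\alpha(Q)U=G$. The columns are
permutations, so $\mu*\chi_{gU}$ is constant for every $g$, and hence so is
$\mu*\chi_{gUg^{-1}}$. The conjugates of $U$ are all the subgroups of index $2$
in $A$. Fourier expansion on each coset of $A$ now shows that $\mu$ is
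constant. Thus $|Q|\geq|G|=2^{k-1}/\nu(U)$, which exceeds any fixed multiple of
the volume bound for large $k$.
\end{rem}

\section{A proof of Proposition \ref{main_prop}}

We first state the combinatorial results that will be used.

\begin{Th}[Hilton \cite{Hil}]\label{Hilton}
Let $\{A_i\}$, $\{B_j\}$, $\{E_k\}$ be partitions of a finite set $X_0$, and
let $W_{ijk}$ be non-negative integers with
\begin{equation}\label{lines}
\sum_kW_{ijk}=|A_i||B_j|,\quad\sum_jW_{ijk}=|A_i||E_k|,\quad
\sum_iW_{ijk}=|B_j||E_k|.
\end{equation}
Then there is a quasigroup operation on $X_0$ under which exactly $W_{ijk}$
pairs from $A_i\times B_j$ have their product in $E_k$.
\end{Th}

\begin{Lm}\label{complete}
If (\ref{lines}) holds with $\leq$ in place of $=$, the same conclusion holds
for a quasigroup of order $2|X_0|$ containing the set $X_0$.
\end{Lm}

\begin{proof}
Add a class $\infty$ of $|X_0|$ new elements to each partition. Let the entries
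with one index $\infty$ be the deficiencies in (\ref{lines}). Put
$W_{i\infty\infty}=\sum_{j,k}W_{ijk}$, and symmetrically for the other two
positions, and $W_{\infty\infty\infty}=|X_0|^2-\sum_{i,j,k}W_{ijk}$. The
extended array is non-negative and satisfies (\ref{lines}).
\end{proof}

Call a line of $W$ \emph{full} if its sum satisfies (\ref{lines}). We shall
take for $X_0$ a finite subfamily of $X$ containing all points in $CU$. If
$X_0=X$, all lines will be full and we use Theorem \ref{Hilton}. Otherwise we
use Lemma \ref{complete} and send the new elements to a point outside $C$. For
$V\supseteq U$ the result is a three-sided $(C,V)$-approximation, provided that
for all $x\in A_i$, $y\in B_j$, $z\in E_k$:
\begin{enumerate}
\item[(W1)] if $W_{ijk}>0$, then $\bar z\in\bar x\bar yV$;
\item[(W2)] the line $(i,j)$ is full if $\bar x,\bar y,\bar x\bar y\in C$; the
line $(i,k)$ is full if $\bar x,\bar z,\bar x^{-1}\bar z\in C$; the line
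$(j,k)$ is full if $\bar y,\bar z,\bar z\bar y^{-1}\in C$.
\end{enumerate}

Next consider finite oriented multigraphs, with loops allowed, on a vertex set
$N$. For an edge $\om$ let $\partial\om\in\R^N$ be the difference of the unit
vectors at its ends. For a function $F$ on edges let
$\partial F=\sum F(\om)\partial\om$. For a set $S$ of edges and $f\in\R^N$ put
\[
\E_S(f)=\sum_{\om\in S}\la f,\partial\om\ra^2.
\]
Thus $\E_S(\chi_Y)$ is the number of edges of $S$ in the cut defined by
$Y\subseteq N$. We say that $S$ has \emph{resistance at most $\eta$} if
$\la f,\partial\om\ra^2\leq\eta\,\E_S(f)$ for all $\om\in S$ and all $f$.

\begin{Lm}\label{thin}
Let $M$ be a positive integer. If $S$ has resistance at most $1/(36M^3)$, then
some $S'\subseteq S$ satisfies $\frac1{2M}\E_S\leq\E_{S'}\leq\frac2M\E_S$.
\end{Lm}

\begin{proof}
By \cite[Corollary 1.5]{MSS}, vectors $u_i$ with $\sum u_iu_i^*=I$ and
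$\|u_i\|^2\leq\delta$ can be split into $M$ classes so that the sum of
$u_iu_i^*$ over each class has norm at most $(M^{-1/2}+\delta^{1/2})^2$. Apply
this to the functionals $\partial\om$ on the Euclidean space $\R^N/\ker\E_S$.
Every class has form at most $\frac1M(1+\frac1{2M})\E_S$. Subtracting the other
$M-1$ classes from $\E_S$ gives the lower bound.
\end{proof}

Let $\Omega$ be a finite set of edges on $N$, let $Z$ be a set of colors, and
let $Z_0\subseteq Z$ be finite. Denote by $\delta_k\in\R^{Z_0}$ the unit vector
of $k\in Z_0$, and put $\delta_k=0$ for $k\notin Z_0$. A \emph{fractional
coloring} assigns to each $\om\in\Omega$ a finitely supported probability
distribution $w(\om,\cdot)$ on $Z$. It is \emph{integral} if all its values are
$0$ or $1$. Put
\[
D(w)=\sum_{\om,k}w(\om,k)\,\partial\om\otimes\delta_k\in\R^N\otimes\R^{Z_0}.
\]
Suppose also that we are given finitely many pairs $\ell=(\ell^+,\ell^-)$ of
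distinct colors, called \emph{links}, and put
$\partial\ell=\delta_{\ell^+}-\delta_{\ell^-}$. The proof of the following
theorem is postponed to Section 4.

\begin{Th}\label{round}
Let $K\geq2$ be an integer and $\eta=(3K)^{-12}$. Let $w$ be a fractional
coloring such that $D(w)$ has integer entries. Suppose that there are sets
$\Ga_\ell\subseteq\Ga_\ell^*\subseteq\Omega$ with the following properties,
where $\E_\ell=\E_{\Ga_\ell}$.
\begin{enumerate}
\item[(a)] $w(\om,\ell^\pm)\geq1/K$ for $\om\in\Ga_\ell$.
\item[(b)] $\Ga_\ell^*$ meets $\Ga_{\ell'}$ for at most $K$ links $\ell'$, and
$\E_{\ell'}\leq K\E_\ell$ for these links.
\item[(c)] To each pair of colors $\{k,k'\}$ contained in the support of some
$w(\om,\cdot)$ there is assigned a set $\Pi$ of links with
$\delta_k-\delta_{k'}=\sum_{\ell\in\Pi}\pm\partial\ell$. Every such $\om$ lies
in $\Ga_\ell^*$ for all $\ell\in\Pi$. No link is assigned to more than $K$
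pairs.
\item[(d)] Each $\Ga_\ell$ has resistance at most $\eta$.
\item[(e)] Some tree $T$ with vertex set $N$ satisfies
$\E_T(\chi_Y)\leq\eta\,\E_\ell(\chi_Y)$ for all $\ell$ and all $Y\subseteq N$.
\end{enumerate}
Then there is an integral coloring $u$, vanishing wherever $w$ does, with
$D(u)=D(w)$.
\end{Th}

We turn to Proposition \ref{main_prop}. We may assume that $C$ generates $G$,
so that $H$ is normal. Replacing $\lambda$ by $\lambda^{10}$, we may assume
(\ref{dist}) for all $g\in C^{10}$. Every element by which we conjugate below
lies in $C^{10}$, so multiplication and both divisions change distances by
bounded factors. Constants implied by $O(\cdot)$ depend only on $\lambda$.

\medskip\noindent{\bf Choice of the scale.}
Let $b\geq2$ be an integer exceeding by at least $1$ all the radii written as
$O(1)$ below. Let $A$ be a large constant, and let $r=s_0b^{160}$, where $s_0$
is an integer with $s_0\geq3A^2b^{640}$. These numbers depend only on
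$\lambda$.

Suppose first that $U^r=H$. Then every coset of $H$ contains $n=\rho\nu(H)$
points. Let $X_0$ consist of the points in the cosets that meet $C$, and
partition it by cosets. Put $W_{ijk}=n^2$ if the $k$th coset is the product of
the $i$th and the $j$th, and $W_{ijk}=0$ otherwise. Then (W1) and (W2) hold
with $V=U^r$, and we are done.

Otherwise there is a geodesic of length $r$ starting at $e$. The translates of
$U$ by every third point of it are disjoint, so $\Lambda=v(r)/v(1)\geq r/3$.
One of the numbers $s=s_0b^l$, $0\leq l<160$, satisfies
$v(bs)/v(s)\leq\Lambda^{1/160}$. Put $R=r/s\leq b^{160}$ and replace $U$ by
$U^s$. This preserves (\ref{dist}) and equidistribution. Since
$\rho\nu(U)\geq1$ for the original $U$, in the new notation we have
\begin{equation}\label{scale}
t\geq AR^2\kappa^{80},\qquad\mbox{where }\ t=\rho v(R),\quad\kappa=v(b)/v(1).
\end{equation}
It suffices to construct an approximation of accuracy $U^{O(R)}$ with $X_0$
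lying in $CU^{O(R)}$. By choosing $c$ large we may assume that all the sets
$U^{O(R)}$ that occur lie in $C$. Put $m=\rho v(1)$. By (\ref{count}), a ball
of radius $2$ contains at least $m$ points, and a ball of radius $O(1)$
contains at most $\kappa m$ points.

\medskip\noindent{\bf Cells and blocks.}
Take a maximal set of centers $z_k$ with mutual distances greater than $4$, and
assign every point of $X$ to a nearest center. This divides $X$ into
\emph{cells} $X_k$ of radius at most $4$, with $|X_k|\geq m$. A ball of radius
$O(1)$ contains at most $\kappa$ centers.

Next take a maximal set of centers $p_i$ with mutual distances greater than
$2\lambda R+10$, and assign every cell $X_k$ to a center $p_i$ nearest to
$z_k$. This groups the cells into \emph{blocks} $P_i$ of radius $O(R)$. The
block $P_i$ contains every point within distance $\lambda R+1$ of $p_i$, so
$|P_i|\geq t$.

Call a block \emph{inner} if it has a point in $CU^L$, where $L=O(R)$ will be
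fixed at the end. Its cells and points are also called inner. Let $X_0$ be the
set of inner points. Everything within distance $O(R)$ of $X_0$ lies in $C^2$.

\medskip\noindent{\bf The fractional coloring.}
Fix cosets $H_1,H_2$ of $H$. Call the points in $H_1$ \emph{rows} and the
points in $H_2$ \emph{columns}, using disjoint copies if $H_1=H_2$. Let $N$
consist of the inner row blocks, the inner column blocks, and one vertex
$\infty$ representing all the other row and column blocks, if there are any.
We view $f\in\R^N$ as a function on rows and columns. Subtracting a constant,
we always assume that $f(\infty)=0$.

Let $\Omega$ be the set of pairs $(x,y)$ of a row and a column with
$\bar x,\bar y\in C^5$. Such a pair is an edge from the vertex of $y$ to the
vertex of $x$. If $x$ or $y$ is inner and $\bar x\bar y$ is within distance
$O(1)$ of $X_0$, then $(x,y)\in\Omega$ automatically. The colors are the cells
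in $H_1H_2$, and $Z_0$ is the set of inner ones. With
$\phi_k=\sum_{z\in X_k}\psi_z$ and $\sigma=3\lambda+18$ put
\[
w((x,y),k)=\frac{\rho^2}{v(\sigma)}\int_G\int_G\int_{U^\sigma}
\psi_x(p)\psi_y(q)\phi_k(pqu)\,d\nu(u)\,d\nu(q)\,d\nu(p).
\]
The sum over $k$ is $1$, and $w((x,y),k)>0$ implies
$d(\bar x\bar y,z_k)=O(1)$. For inner $x$ and $k$ the sum over $y$ is $|X_k|$,
by left invariance of $\nu$. For inner $y$ and $k$ the sum over $x$ is $|X_k|$,
by right invariance. Hence the entry of $D(w)$ at an inner block $P$ and an
inner cell $k$ is $\pm|P||X_k|$. The entries at $\infty$ are integers too,
because the coordinates of each $\partial\om$ sum to zero.

The links are the pairs of colors with centers at distance at most $9$, at
least one of them inner, each pair taken in one order. Let $z_\ell$ be the
center of $\ell^+$, and put
\[
\Ga_\ell=\{(x,y)\in\Omega:\ d(\bar x\bar y,z_\ell)\leq2\lambda+3\}.
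\]
Define $\Ga_\ell^*$ in the same way with a sufficiently large radius $O(1)$. We
shall verify (a)--(e) with $K=O(\kappa^2)$.

Let $(x,y)\in\Ga_\ell$, $k=\ell^\pm$, $p\in\bar xU$ and $q\in\bar yU$. Then
$\phi_k$ vanishes outside $pqU^\sigma$. Therefore
$w((x,y),k)=|X_k|/(\rho v(\sigma))\geq1/\kappa$, which is (a).

Two colors in the support of $w((x,y),\cdot)$ have centers joined by a geodesic
of length $O(1)$. Replacing its points by nearest centers and deleting cycles,
we get a path of cells with steps at most $9$. Let $\Pi$ consist of the steps
that are links; the other steps have no inner end and contribute zero. Each
link is used by at most $\kappa^2$ pairs, so (c) holds.

For the remaining conditions, let $\Ga_1$ be the multigraph on the row vertices
whose edges are the ordered pairs of rows at distance at most $3$, at least one
of them inner. Define $\Ga_2$ likewise for columns, and put $\E_i=\E_{\Ga_i}$.
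Both graphs are connected, because every element of $G$ is within distance $1$
of a point of $X$.

\begin{Lm}\label{compare}
We have $\E_1,\E_2\leq O(\kappa^2)\E_\ell$ for every link $\ell$. If
$d(z_\ell,z_{\ell'})=O(1)$, then also $\E_{\ell'}\leq O(\kappa^2)\E_\ell$.
\end{Lm}

\begin{proof}
Put $\hat x=\bar x^{-1}z_\ell$ for a row and $\hat y=\bar y$ for a column. Then
$d(\hat x,\hat y)=d(\bar x\bar y,z_\ell)$, and near inner rows and columns the
map $\bar x\mapsto\hat x$ changes distances by a factor at most $\lambda$. So it
is enough to prove, for $a=O(1)$, that
\begin{equation}\label{chain}
\sum_{d(\hat\xi,\hat\xi')\leq a}(f(\xi)-f(\xi'))^2\leq O(\kappa^2)\E_\ell(f),
\end{equation}
where $\xi,\xi'$ range over rows and columns, at least one of them inner.

Given such a pair, choose $q_0=\hat\xi,q_1,\dots,q_a=\hat\xi'$ with
$d(q_l,q_{l+1})\leq1$. For each $l$ choose, uniformly and independently, a row
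$x_l$ within distance $2$ of $z_\ell q_l^{-1}$ and a column $y_l$ within
distance $2$ of $q_l$. There are at least $m$ candidates each time. These
points form a walk from $\xi$ to $\xi'$ with $O(1)$ steps, each joining a row
$x$ and a column $y$ with $d(\hat x,\hat y)\leq2\lambda+3$. Every step either
is an edge of $\Ga_\ell$ or joins two points where $f=0$.

Apply the Cauchy--Schwarz inequality along the walk, take expectations, and sum
over $\xi,\xi'$. A given edge can be an interior step for $O(\kappa^2m^2)$
pairs, with probability $O(m^{-2})$ for each. It can be the first or last step
for $O(\kappa m)$ pairs, with probability $O(m^{-1})$ for each. This proves
(\ref{chain}).
\end{proof}

Condition (b) follows, since at most $\kappa^2$ links $\ell'$ have $z_{\ell'}$
within distance $O(1)$ of $z_\ell$.

\begin{Lm}\label{resist}
If $x,x'$ are rows at distance $O(R)$, then
$(f(x)-f(x'))^2\leq O(R^2/t)\,\E_1(f)$. The same holds for columns and $\E_2$.
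\end{Lm}

\begin{proof}
Put $\tilde f=\sum_\xi f(\xi)\psi_\xi$, summing over rows. For $u\in U$,
Jensen's inequality gives
\[
\int|\tilde f(p)-\tilde f(pu)|^2d\nu(p)\leq
\sum_{\xi,\xi'}(f(\xi)-f(\xi'))^2\int\psi_\xi(p)\psi_{\xi'}(pu)\,d\nu(p)
\leq\E_1(f)/\rho.
\]
By right invariance and the triangle inequality in $L^2$, the left side is at
most $|u|^2\E_1(f)/\rho$ for every $u\in H$. Let $x\in P_i$, $x'\in P_j$, and
take $u=p_i^{-1}p_j$. Then $|u|=O(R)$, so $u\in C$. If $p\in p_iU^R$, then
$pu\in p_ju^{-1}U^Ru\subseteq p_jU^{\lambda R}$. Hence $\tilde f(p)=f(x)$ and
$\tilde f(pu)=f(x')$. The left side is therefore at least
$v(R)(f(x)-f(x'))^2$, and $\rho v(R)=t$.
\end{proof}

Now let $(x,y)\in\Ga_\ell$ with $x$ inner. Each of the at least $t$ rows $x'$
in the block of $x$ belongs to an edge $(x',y')\in\Ga_\ell$. For one of these
edges $(f(x')-f(y'))^2\leq\E_\ell(f)/t$. Here $f(x')=f(x)$ and
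$d(\bar y,\bar y')=O(R)$, so Lemmas \ref{compare} and \ref{resist} give
\begin{equation}\label{res}
(f(x)-f(y))^2\leq O(\kappa^2R^2/t)\,\E_\ell(f).
\end{equation}
The case of inner $y$ is symmetric, and the remaining edges are loops. By
(\ref{scale}), condition (d) holds if $A$ is large.

By Lemma \ref{resist}, $\Ga_1$ and $\Ga_2$ have resistance $O(R^2/t)$. Lemma
\ref{thin}, with $M$ of order $(t/R^2)^{1/3}$, gives connected spanning
subgraphs of them with forms at most $O((R^2/t)^{1/3})\E_i$. If these subgraphs
have no common vertex, join them by one extra edge. Let $T$ be a spanning tree
of the union.

The graph $\Ga_\ell$ is connected on $N$. Indeed, if $\E_\ell(f)=0$, then $f$
is constant on rows and on columns by Lemma \ref{compare}. The two constants
agree, because either both sides contain $\infty$ or an edge of $\Ga_\ell$
joins them. So if the extra edge crosses the cut $Y$, then an edge of
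$\Ga_\ell$ crosses it too, and (\ref{res}) gives
$1\leq O(\kappa^2R^2/t)\E_\ell(\chi_Y)$. Altogether
\[
\E_T(\chi_Y)\leq O\bigl(\kappa^2(R^2/t)^{1/3}\bigr)\E_\ell(\chi_Y)
\leq O(A^{-1/3}\kappa^{-24})\,\E_\ell(\chi_Y).
\]
Since $K=O(\kappa^2)$, condition (e) holds if $A$ is large.

\medskip\noindent{\bf The quasigroup.}
Apply Theorem \ref{round} for each pair of cosets $H_1,H_2$. Every pair of
points $x,y$ lying in $C^5$ receives a color $k$ with
$d(\bar x\bar y,z_k)=O(1)$. For an inner block $P$ and an inner cell $k$,
exactly $|P||X_k|$ pairs of color $k$ have their row in $P$, and equally many
have their column in $P$.

Partition $X_0$ twice into blocks and once into cells. Let $W_{ijk}$ be the
number of pairs in $P_i\times P_j$ of color $k$. Then (\ref{lines}) holds with
$\leq$, and with equality if $X_0=X$. Blocks have radius $O(R)$, so (W1) holds
with $V=U^{O(R)}$. In each of the three cases of (W2), every colored pair
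counted by the right side of (\ref{lines}) has its remaining color, column or
row within distance $O(R)$ of $C$. This bound does not depend on $L$. So for a
suitable $L=O(R)$ the remaining color, column or row is inner, and the line is
full. Finally, $|X_0|\leq\rho\,\nu(CU^{O(R)})$, by integration of the functions
$\psi_x$. $\Box$

\section{Proof of Theorem \ref{round}}

We use two standard facts on network flows \cite{Sch}.
\begin{enumerate}
\item[(F1)] If $\xi\in\R^N$ and $|\la\xi,\chi_Y\ra|\leq\beta\,\E_S(\chi_Y)$ for
all $Y\subseteq N$, then $\xi=\partial F$ for a function $F$ on $S$ with
$|F|\leq\beta$.
\item[(F2)] If $\partial F$ is integral on a set of vertices, then each value
of $F$ can be rounded up or down to an integer without changing $\partial F$ on
that set.
\end{enumerate}
The plan is to reserve some edges for each link, round all the other edges with
an error carried by $T$, and remove this error using the reserved edges. Put
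$M=4K^4$.

\medskip\noindent{\bf Step 1.}
We choose pairwise disjoint sets $S_\ell\subseteq\Ga_\ell$, one after another,
so that
\begin{equation}\label{S}
\frac1{4M}\E_\ell\leq\E_{S_\ell}\leq\frac2M\E_\ell.
\end{equation}
By (b), the sets already chosen contribute at most
$K\cdot\frac2M\cdot K\E_\ell=\frac1{2K^2}\E_\ell$ to the form of $\Ga_\ell^*$.
The unused part of $\Ga_\ell$ therefore has form at least $\frac12\E_\ell$ and
resistance at most $2\eta\leq1/(36M^3)$. Lemma \ref{thin} supplies $S_\ell$.
For $S=\bigcup S_\ell$ the same estimate gives
\begin{equation}\label{rest}
\E_{S\cap\Ga_\ell^*}\leq\frac1{2K^2}\E_\ell\leq
\frac1{K^2}\E_{\Ga_\ell\setminus S}.
\end{equation}

\noindent{\bf Step 2.}
Let $w_1$ agree with $w$ outside $S$, and let it give each edge of $S_\ell$
weight $\frac12$ on each of $\ell^+$ and $\ell^-$. For $\om\in S$ both
distributions are supported in the support of $w(\om,\cdot)$. So (c) gives
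\[
\sum_{k,k'}w(\om,k)w_1(\om,k')(\delta_k-\delta_{k'})
=\sum_\ell a_\ell(\om)\,\partial\ell,
\]
where $|a_\ell|\leq1$ and $a_\ell$ is supported on $S\cap\Ga_\ell^*$. Thus
$D(w)-D(w_1)=\sum_\ell\partial a_\ell\otimes\partial\ell$. By (\ref{rest}) and
(F1), $\partial a_\ell=\partial F_\ell$ for some $F_\ell$ supported on
$\Ga_\ell\setminus S$ with $|F_\ell|\leq K^{-2}$.

For all $\ell$ and $\om$, add $F_\ell(\om)$ to $w_1(\om,\ell^+)$ and subtract
it from $w_1(\om,\ell^-)$. By (b), an edge lies in at most $K$ of the sets
$\Ga_\ell$. By (a), the result $w_2$ is therefore a fractional coloring that
vanishes wherever $w$ does. It agrees with $w_1$ on $S$, and $D(w_2)=D(w)$.

\medskip\noindent{\bf Step 3.}
We claim that $w_2$ can be made integral outside $S$, without enlarging its
support, so that the resulting coloring $w_3$ satisfies
\begin{equation}\label{err}
D(w)-D(w_3)=\sum_\ell\partial h_\ell\otimes\partial\ell,
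\end{equation}
where the $h_\ell$ are functions on the edges of $T$ with $|h_\ell|\leq K$.

Suppose that all values outside $S$ are multiples of $2^{-l}$, where $l\geq1$.
For each $\om\notin S$, an even number of colors have weights that are odd
multiples of $2^{-l}$. Split these colors into pairs. Fix a pair $\{k,k'\}$ and
consider the edges at which it occurs. By adding some edges of $T$ to them we
can make all degrees even, and then choose an Eulerian orientation. This gives
signs $\e_\om$ with $\sum\e_\om\partial\om=\partial h$, where $h$ is a function
on $T$ and $|h|\leq1$. Add $\e_\om2^{-l}$ to the weight of $k$ at $\om$ and
subtract it from that of $k'$. When this is done for all pairs, the values are
non-negative multiples of $2^{-l+1}$.

Repeat this until the values are integers. The total change of $D$ has the form
$\sum\partial h_{kk'}\otimes(\delta_k-\delta_{k'})$, where
$|h_{kk'}|\leq\sum_{l\geq1}2^{-l}=1$. By (c) this can be written as in
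(\ref{err}). For general values, approximate $w_2$ by dyadic colorings with the
same support, and pass to a subsequence along which $w_3$ is constant and the
$h_\ell$ converge.

\medskip\noindent{\bf Step 4.}
Let $w_4$ be the integral coloring obtained from $w_3$ by giving every edge of
$S_\ell$ the color $\ell^-$. Then
\[
D(w)-D(w_4)=\sum_\ell\xi_\ell\otimes\partial\ell,\qquad
\xi_\ell=\tfrac12\partial\chi_{S_\ell}+\partial h_\ell,
\]
and the left side has integer entries. The coordinates of $\xi_\ell$ sum to
zero, so $\xi_\ell=\partial\Phi_\ell$ for a unique function $\Phi_\ell$ on $T$.
Up to sign, $\Phi_\ell(\tau)$ is the sum of $\xi_\ell$ over one component of
$T\setminus\{\tau\}$. Hence $\sum_\ell\Phi_\ell(\tau)\partial\ell$ is an
integer vector for each edge $\tau$ of $T$.

For each $\tau$ apply (F2) in the graph of links, with the vertex set $Z_0$. We
obtain integers $\Phi'_\ell(\tau)$ with $|\Phi'_\ell-\Phi_\ell|\leq1$ and
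\[
D(w)-D(w_4)=\sum_\ell\partial\Phi'_\ell\otimes\partial\ell.
\]
The integer vector $\partial\Phi'_\ell$ equals
$\frac12\partial\chi_{S_\ell}+\partial h'_\ell$, where $|h'_\ell|\leq K+1$ on
$T$. By (e) and (\ref{S}),
\[
|\la\partial h'_\ell,\chi_Y\ra|\leq(K+1)\eta\,\E_\ell(\chi_Y)
\leq\frac1{8M}\E_\ell(\chi_Y)\leq\frac12\E_{S_\ell}(\chi_Y).
\]
By (F1), $\partial\Phi'_\ell=\partial F$ for some $F:S_\ell\to[0,1]$, and by
(F2) we may take $F$ with values $0$ and $1$. Recolor the edges where $F=1$
from $\ell^-$ to $\ell^+$. The sets $S_\ell$ are disjoint, so this can be done
for all links at once. The resulting coloring is the required $u$. $\Box$

\section{Approximation of unimodular groups by IP loops}

For a symmetric compact set $C$ and a neighborhood $V$ put $V_0=V$ and
$V_{l+1}=\bigcup_{g\in C^2}gV_l^2g^{-1}$.

\begin{Lm}\label{loops}
There is an absolute constant $a$ with the following property. Suppose that
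$V_a\subseteq C$ and that $G$ has a three-sided $(CV_a,V)$-approximation by a
quasigroup of order $n$. Then $G$ has $(C,V_a)$-approximations by a loop of
order $n$ and by an IP loop of order $72n$.
\end{Lm}

\begin{proof}
Say that a three-sided $(CV_{a-l},V_l)$-approximation has level $l$. Each of
the three steps below raises the level by an absolute constant, which proves
the lemma for large $a$. Within a step, $p\approx q$ means
$p^{-1}q\in V_{l+O(1)}$. An element is \emph{tame} if it lies in
$CV_{a-l-O(1)}$, where the margin allows for boundedly many inversions and
perturbations. Such a margin exists because both $(CV_i)^{-1}$ and $CV_iV_i$
lie in $CV_{i+1}$. Tame elements lie in $C^2$, so $\approx$ is preserved when
they are multiplied or inverted.

Call a permutation of $Q$ \emph{small} if it and its inverse take each $x$ with
$\bar x$ tame to some $y$ with $\bar y\approx\bar x$. Composing the arguments
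of the operation with small permutations raises the level by $O(1)$.

\smallskip
\emph{An identity element.} This step is from \cite{GGR}. Choose an element
$1\in Q$ with $\alpha(1)\approx e$. Define permutations $\beta,\gamma$ by
$1\circ\gamma(x)=x$ and $\beta(x)\circ\gamma(1)=x$. They are small, since the
approximation is three-sided. The operation $\beta(x)\circ\gamma(y)$ is a loop
with identity $1$.

\smallskip
\emph{Two-sided inverses.} Now let $Q$ be a loop, and define $\pi$ by
$x\circ\pi(x)=1$. Then $\alpha(\pi^{\pm1}x)\approx\bar x^{-1}$ for tame
$\bar x$, so $\pi^2$ is small. For $i,j\in\Z_2$ let $\circ_{ij}$ be $\circ$,
except that $x\circ_{10}y=x\circ\pi^2(y)$. The formula
\[
(x,i)(y,j)=(x\circ_{ij}y,\ i+j)
\]
defines a loop on $Q\times\Z_2$ with identity $(1,0)$. Its rows and columns
indexed by $\{1\}\times\Z_2$ form a subsquare. Interchange the symbols $(1,0)$
and $(1,1)$ everywhere outside this subsquare. The result is again a loop. For
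$x\neq1$ the right inverse of $(x,0)$ is now $(\pi x,1)$, and that of $(x,1)$
is $(\pi^{-1}x,0)$. The elements $(1,i)$ are their own inverses. So inverses
are two-sided. Give $(x,i)$ the position $\bar x$.

\smallskip
\emph{The inverse property.} Now let $Q$ be a loop with two-sided inverses
$x'$, and put $L=\{(x,y,z):x\circ y=z'\}$. The maps $r(x,y,z)=(y,z,x)$ and
$s(x,y,z)=(y',x',z')$ generate an action of $S_3$ on $Q^3$. The triples of $L$
containing $1$ are the rotations of the triples $(1,x,x')$. Let $L^*$ be the
set of the other triples of $L$. Call $(x,y)$ \emph{admissible} if $x,y\neq1$
and $y\neq x'$. For each $\sigma\in S_3$, every admissible pair begins exactly
one triple of $\sigma L^*$, and no other pair begins one.

Let $\Theta=S_3\times L^*$, with $S_3$ acting on the first factor, and say that
$(\sigma,\tau)$ lies over $\sigma\tau$. For an admissible pair $(x,y)$, the set
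$\Theta_{xy}$ of elements lying over triples $(x,y,\cdot)$ has six members. The
map $s$ interchanges $\Theta_{xy}$ with the different set $\Theta_{y'x'}$. So
there is $h:\Theta\to\Z_6$ which is bijective on every $\Theta_{xy}$ and
satisfies $h(s\theta)=-h(\theta)$.

On $Q\times\Z_6^2$ define an involution by $(x,p,q)'=(x',q,p)$ for $x\neq1$ and
$(1,u)'=(1,-u)$ for $u\in\Z_6^2$. Let $\tilde L$ consist of the following
triples.
\begin{itemize}
\item For each $\theta$ lying over $(x_1,x_2,x_3)$, all triples
$((x_i,p_i,q_i))_{i=1}^3$ with
\[
p_2-q_1=h(\theta),\qquad p_3-q_2=h(r\theta),\qquad p_1-q_3=h(r^2\theta).
\]
\item For $x\neq1$ and $u,v\in\Z_6^2$, the triple $((1,u),(x,v),(x,u+v)')$ and
its rotations.
\item The triples $((1,u_1),(1,u_2),(1,u_3))$ with $u_1+u_2+u_3=0$.
\end{itemize}
Every ordered pair of elements begins exactly one triple of $\tilde L$. In the
first family, $p_2-q_1$ determines $\theta\in\Theta_{x_1x_2}$, and then $\theta$
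determines $x_3,p_3,q_3$; the other two families cover the non-admissible pairs
$(x_1,x_2)$ once. The set $\tilde L$ is invariant under $r$ and $s$. For the
first family this follows from $h(s\theta)=-h(\theta)$ and $rs=sr^2$, and for
the others it is immediate.

Put $\xi\cdot\eta=\zeta'$ for $(\xi,\eta,\zeta)\in\tilde L$. This is a loop
with identity $(1,0)$. Since $(\xi',\zeta',\eta')$ and $(\zeta',\eta',\xi')$
also belong to $\tilde L$, it has the inverse property.

Give $(x,u)$ the position $\bar x$. If $(x,y,z)\in L$ and two cyclically
consecutive positions are tame, together with their product, then
$\bar x\bar y\bar z\approx e$. This property is preserved by $r$ and $s$,
because $\alpha(x')\approx\bar x^{-1}$ for tame $\bar x$. Every triple of
$\tilde L$ projects into $S_3L$, so the level again rises by $O(1)$. The final
order is $2\cdot36\,n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
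Let $c_0$ be the constant of Proposition \ref{main_prop} for $\lambda^3$, and
put $V=U^{7c_0}$. By (\ref{dist}), $V_a\subseteq U^{c_1}$ for some
$c_1=c_1(\lambda)$. Take $c$ much larger than $c_1$. The symmetric set
$C_1=U^{c_1}CU^{c_1}$ contains $CV_a$ and lies in $C^3$, and
$C_1V\subseteq CU^c$.

Choose $\rho\leq2/\nu(U)$ as in Lemma \ref{family}. Proposition
\ref{main_prop}, applied to $C_1$ and $U^7$, gives a three-sided
$(C_1,V)$-approximation of order at most $4\nu(CU^c)/\nu(U)$. Now apply Lemma
\ref{loops}. $\Box$

\medskip\noindent{\bf Proof of Corollary \ref{Lie}.}
The lower bound is the volume bound. For the upper bound, enlarge $C$ to a
symmetric compact set with $e$ in its interior, and take an integer
$\lambda\geq\max_{g\in C}\|{\rm Ad}\,g\|$. Then
$gB_\delta g^{-1}\subseteq B_{\lambda\delta}=B_\delta^\lambda$ for all
$\delta>0$ and $g\in C$. Apply Theorem \ref{main} with $U=B_{\e/c}$. $\Box$

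\medskip\noindent{\bf Proof of Theorem \ref{IP}.}
Approximability implies unimodularity by \cite{GG}, and discrete groups are
covered by \cite{VZ}. Let $G$ be unimodular and non-discrete. Given a compact
set $C$ and a neighborhood $V'$, we may assume that $C=C^{-1}\supseteq V'$. By
compactness there is $V$ with $V_a\subseteq V'$. In view of Lemma \ref{loops},
it suffices to find a three-sided $(C^2,V)$-approximation. We do this by the
method of \cite{GGR}.

By Lemma \ref{family} there is a $U$-equidistributed family $X$ with $U$ as
small as we please. All line sums of the array
\[
w_{xyz}=\rho^2\int_G\int_G\psi_x(p)\psi_y(q)\psi_z(pq)\,d\nu(p)\,d\nu(q)
\]
equal $1$. Restrict it to the finite set of points lying in $C^3$. Let $U$ be
small. Then $w_{xyz}>0$ implies $\bar z\in\bar x\bar yV$, and the lines named
in (W2) for the set $C^2$ still have sum $1$.

Consider the non-negative arrays that vanish where $w$ does, have line sums at
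most $1$, and have sum $1$ on the lines where $w$ does. They form a non-empty
rational polytope. Take a rational point of it with common denominator $n$,
multiply it by $n^2$, and replace each point by a class of $n$ copies. The
resulting integer array satisfies (W1) and (W2), so Theorem \ref{Hilton} or
Lemma \ref{complete} gives the required quasigroup. $\Box$

\end{document}
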